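\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\M}{{\mathbb M}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The size of the smallest multiple blocking sets in $\PG(2,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1996 Ball proved that a $t$-fold blocking set of $\PG(2,p)$, $p$ prime, $2\le t<p/2$, has at least $(t+\frac12)(p+1)$ points. For fixed $t$, the known constructions have about $(t+1)p$ points. We show that the constructions are asymptotically optimal as $t$ grows: if $t\to\infty$ and $p\ge t^{10}$, then the smallest $t$-fold blocking sets have $(t+1)p+o(p)$ points. We also improve Ball's bound by a term linear in $p$ for every fixed $t\ge2$. In particular, for $p\ge11$ a double blocking set has more than $\frac{5+\sqrt7}{3}p$ points.
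\end{abstract}

\bigskip
{\it AMS subject classification:} 51E21

\bigskip
{\it Keywords:} multiple blocking set, double blocking set, R\'edei polynomial.

\section{Introduction}

A pointset of $\PG(2,q)$ is a $t$-fold blocking set if no line contains fewer than $t$ of its points. It is minimal if the deletion of any point destroys this property. Let $\tau_t(q)$ be the smallest size of a $t$-fold blocking set. Subfields of $\F_q$ can provide examples of size close to the trivial bound $t(q+1)$. In planes of prime order this is ruled out by the following result.

\begin{theorem}[Blokhuis \cite{Blokhuis} for $t=1$, Ball \cite{Ball} for $t\ge2$]\label{BB}
Let $p>3$ be a prime and $1\le t<p/2$. A $t$-fold blocking set of $\PG(2,p)$, assumed to contain no line if $t=1$, has at least $(t+\frac12)(p+1)$ points.
\end{theorem}

For $t=1$ the projective triangle attains this bound. For $t\ge2$ the known examples are much larger. Three non-concurrent lines give $\tau_2(p)\le3p$. Braun, Kohnert and Wassermann \cite{BKW} saved one point for $p=13$, and Csajb\'ok and H\'eger \cite{CH} did so for $p=19,31,37$ and $43$ as well. Adding a few points to $t+1$ lines in general position gives
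\begin{equation}\label{upper}
\tau_t(p)\le (t+1)p+t^4/8,
\end{equation}
see \cite[Section 2.1]{CKR}. Thus the two bounds differ by about $p/2$. As far as we know, this gap has not been reduced by a positive multiple of $p$ for any fixed $t\ge 2$; a recent account is given in \cite{CKR}. Our first result does so for all of them.

\begin{theorem}\label{small}
Let $p$ be a prime, $2\le t\le p/4$, and let $\kappa_t$ be the positive root of $(t+1)x^2+tx=t$. Then $\tau_t(p)>(t+\kappa_t)p+t/2$. In particular,
\[\tau_2(p)>\frac{5+\sqrt7}{3}\,p>2.548\,p\qquad\text{for }p\ge11.\]
\end{theorem}

The numbers $\kappa_t$ increase to $(\sqrt5-1)/2$. Our main result closes the gap as $t$ grows.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a $t_0$ such that $\tau_t(p)\ge(t+1-\varepsilon)p$ for all $t\ge t_0$ and all primes $p\ge t^{10}$.
\end{theorem}

Combining this with \eqref{upper} and taking complements, we obtain the following.

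\begin{corollary}
If $t\to\infty$ and $p\ge t^{10}$ is a prime, then $\tau_t(p)=(t+1)p+o(p)$. Equivalently, for $r=p+1-t$, the largest $(n,r)$-arcs of $\PG(2,p)$ have $n=(r-1)p+o(p)$ points.
\end{corollary}

Both theorems fail for multisets, since the sum of a projective triangle and $t-1$ lines has weight $(t+\frac12)(p+1)$. Our $t_0$ is not explicit, and we do not determine the asymptotic value of $\tau_t(p)/p$ for any fixed $t\geq 2$. The results do suggest what it should be.

\begin{conjecture}
For each fixed $t\ge2$ we have $\tau_t(p)=(t+1)p+o(p)$ as the prime $p$ tends to infinity.
\end{conjecture}

In Section \ref{structure} we attach an irreducible surface to a small $t$-fold blocking set, and apply the Hodge index theorem to it. Theorem \ref{small} is deduced in Section \ref{proofsmall}. For large $t$, the same inequality forces many lines to carry substantially more than $t$ points. In Section \ref{proofmain} we show that many of these lines lie on curves of bounded degree in the dual plane, and then that there cannot be enough such curves.

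The expansion of the R\'edei polynomial and the lacunary polynomial argument of Lemma \ref{lacunary} are those of Blokhuis and Ball. For $t=1$, a version of identity \eqref{RQ}, with a B\'ezout bound for the common zeros of its coefficients, appears in Sziklai's work on the linearity conjecture \cite{Sziklai}. Vanishing to high order along lines through rich points is also used in Lewko's incidence theorem \cite{Lewko}. Lemma \ref{curves} rests on ideas of St\"ohr--Voloch \cite{SV} and Hefez--Voloch \cite{HV}. Lemma \ref{heights} is modelled on the Chudnovskys' bound for the denominators of a minimal differential equation \cite{Chud}. The moment argument in Lemma \ref{codim} follows Xu \cite{Xu}.

\medskip
\noindent\textbf{Preliminaries and notation.} We work over the algebraic closure $\K$ of $\F_p$. Points and lines defined over $\F_p$ are called rational. A point $X=(X_1:X_2:X_3)$ lies on a line $L=[L_1:L_2:L_3]$ if $X\cdot L=0$, and $X^p$ stands for $(X_1^p:X_2^p:X_3^p)$. The multiplicity of a polynomial or curve $F$ at $X$ is $m_X(F)$. Sums over $X$ run over the rational points, and $a_+=\max(a,0)$.

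\emph{From now on we use the dual language.} Thus a $t$-fold blocking set $\cB$ is a set of rational lines such that each rational point $X$ lies on $t+g(X)$ of them, where $g(X)\ge0$. We call $g(X)$ the \emph{excess} of $X$. The R\'edei polynomial of $\cB$ is $R(X)=\prod_{L\in\cB}X\cdot L$.

Let $\Omega=\{(X,L):X\cdot L=0\}$ be the threefold of flags. A form of bidegree $(a,b)$ on $\Omega$ is an element of the unique factorization domain $\K[X,L]/(X\cdot L)$ that is homogeneous of degree $a$ in $X$ and $b$ in $L$. Its divisor has class $aH_1+bH_2$, where $H_1^3=H_2^3=0$ and $H_1^2H_2=H_1H_2^2=1$.

\section{Properties of $t$-fold blocking sets of size less than $(t+1)p-t$}\label{structure}

In this section $2\le t\le p/4$, and $\cB$ is a minimal $t$-fold blocking set with
\[|\cB|=t(p+1)+k,\qquad k+2t<p.\]
By Theorem \ref{BB} we have $k>p/2$. The standard double counts give
\begin{equation}\label{moments}
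\sum_X g(X)=k(p+1)+tp\le p^2,\qquad \sum_X g(X)^2=k^2+p(|\cB|-t^2)\le(t+2)p^2.
\end{equation}
The excesses on a rational line add up to $p+k$ or $k$, according as the line belongs to $\cB$ or not.

\medskip
\noindent\textbf{Notation.} We use affine coordinates $(x,y,s)$ on $\Omega$ for the point $(x:y:1)$ and the line of slope $s$ through it. Put
\[u=x^p-x,\qquad v=y^p-y,\qquad \Phi=v-su.\]
For $A\in\K[x,y,s]$ and $X=(x_0,y_0)\in\F_p^2$, let $\ord_XA$ be the order of vanishing at $z=0$ of $A(x_0+z,y_0+sz,s)\in\K[s][z]$. It may be infinite.

\begin{lemma}\label{hat}
Suppose that $\deg_sA\le\sigma$, and let $\widehat A=u^\sigma A(x,y,v/u)\in\K[x,y]$. Then $\widehat A=0$ if and only if $\Phi\mid A$. For $X\in\F_p^2$ we have $m_X(\widehat A)\ge\sigma+\min(\ord_XA,p-1)$, with equality if $\ord_XA<p-1$.
\end{lemma}
\begin{proof}
The first statement follows from Gauss's lemma. After the substitution $x=x_0+z$, $y=y_0+sz$, we have $u=z^p-z$ and $v/u\equiv s\pmod{z^{p-1}}$. This gives the second one.
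\end{proof}

\begin{proposition}\label{Q}
There is an irreducible form $Q$ of bidegree $(k,t)$ on $\Omega$ such that
\begin{equation}\label{RQ}
R(X)=Q(X;X\times X^p).
\end{equation}
We have $Q(X;L)=0$ whenever $X\in L\in\cB$. The polynomial $Q_0(x,y,s)=Q(x,y,1;-s,1,sx-y)$ satisfies $\ord_XQ_0=g(X)$ for all $X\in\F_p^2$.
\end{proposition}
\begin{proof}
The polynomial $R(x,y,1)$ has multiplicity at least $t$ at all points of $\F_p^2$. By the Nullstellensatz with multiplicities \cite[Theorem 3.1]{BS}, it equals $\sum_{i=0}^tF_iu^{t-i}v^i$ for some polynomials $F_i$ of degree at most $k+t$. For $X=(x,y,1)$ we have $X\times X^p=(-v,u,xv-yu)$. Homogenizing the $F_i$, we get a form $G_3$ of bidegree $(k+t,t)$ with $G_3(X;X\times X^p)=X_3^tR$. Another affine chart gives a form $G_2$ with $G_2(X;X\times X^p)=X_2^tR$.

The flags $(X,X\times X^p)$ are dense in the prime divisor $X^p\cdot L=0$ of $\Omega$, which has bidegree $(p,1)$. The form $X_2^tG_3-X_3^tG_2$ vanishes on this divisor and has degree $k+2t<p$ in $X$, so it is zero on $\Omega$. Hence $G_3=X_3^tQ$, and \eqref{RQ} follows.

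Suppose that $Q=Q_1Q_2$ with non-constant factors of bidegrees $(k_i,t_i)$. The form $Q_i(X;X\times X^p)$ has multiplicity at least $t_i$ at each rational point. So \eqref{RQ} partitions $\cB$ into two non-empty sets $\cB_i$, where $\cB_i$ is a $t_i$-fold blocking set of size $t_i(p+1)+k_i$. Minimality gives $t_1,t_2\ge1$. As the two sets are disjoint, neither contains all rational lines through a rational point. Theorem \ref{BB} now yields $k=k_1+k_2\ge p+1$, a contradiction.

If $X$ is a non-rational point of $L\in\cB$, then $X\times X^p$ represents $L$, whence $Q(X;L)=0$. This extends to all points of $L$. Finally, let $X\in\F_p^2$. Being irreducible, $Q$ does not vanish on all flags whose line passes through $X$. Thus $\ord_XQ_0\le k+t<p-1$, and Lemma \ref{hat} gives $t+g(X)=m_X(R)=t+\ord_XQ_0$.
\end{proof}

Up to a scalar, \eqref{RQ} is preserved by rational changes of coordinates. So the last assertion of the proposition applies in every rational affine chart.

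\begin{lemma}[cf.\ \cite{Ball,Blokhuis}]\label{lacunary}
Each line of $\cB$ contains at most $k-1$ points of excess zero.
\end{lemma}
\begin{proof}
Let the line be $X_2=0$. The coefficient of $L_2^t$ in $Q$ is divisible by $X_2$, so we may remove it by subtracting a multiple of $X\cdot L$. Then $Q\equiv L_2^{t-1}(L_1a+L_3b)$ modulo $(L_1,L_3)^2$, where $a,b$ are forms of degree $k$ in $X$. Restrict them to our line. By \eqref{RQ}, the restriction of $R/X_2$ is
\[(X_3X_1^p-X_1X_3^p)^{t-1}f,\qquad f=X_3^pa-X_1^pb.\]
Hence each rational point $X$ of the line is a root of $f$ of multiplicity $g(X)$, and $f$ has no other roots. As $g(X)\le p+1-t<p$, the forms $a$ and $b$ are linearly independent. Since $0<k<p$, their Jacobian $J(a,b)$ is a non-zero form of degree $2k-2$. From $J(a,f)=-X_1^pJ(a,b)$ and $J(f,b)=X_3^pJ(a,b)$ we see that it vanishes to order at least $g(X)-1$ at $X$. So at least $(p+k)-(2k-2)$ of the $p+1$ points have positive excess.
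\end{proof}

The next inequality is the starting point of both proofs.

\begin{proposition}\label{hodge}
We have $\displaystyle\sum_X\frac{t\,g(X)}{g(X)+t-1}\le k^2+kt+t^2$.
\end{proposition}
\begin{proof}
Let $X$ be a rational point with $g=g(X)>0$. The flags whose line passes through $X$ form a smooth surface $\Sigma_X$ of class $H_2$, namely the plane blown up at $X$. Its exceptional curve $E_X$ consists of the flags with point $X$. We have $E_X^2=-1$ on $\Sigma_X$, and $H_1E_X=0$, $H_2E_X=1$. Let $\Gamma_X$ be the divisor $gE_X$ of $\Sigma_X$, viewed as a subscheme of $\Omega$. It is a local complete intersection, and its normal bundle has degree $\Sigma_X\cdot gE_X+(gE_X)^2=g-g^2$.

Blow up $\Omega$ along the pairwise disjoint curves $\Gamma_X$, and let $\cE_X$ be the exceptional Cartier divisors. The usual formulae \cite[Proposition 4.1, Corollary 4.2.2]{Fulton} give
\[\cE_XH_iH_j=0,\qquad \cE_X^2H_1=0,\qquad \cE_X^2H_2=-g,\qquad \cE_X^3=g^2-g.\]
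By Proposition \ref{Q}, the restriction of $Q$ to $\Sigma_X$ vanishes to order exactly $g$ along $E_X$. So near a general point of $E_X$ we can write $Q=c\,\omega+z^g\varphi$, where $\Sigma_X=\{c=0\}$, the ideal of $\Gamma_X$ is $(c,z^g)$, and $\varphi$ is a unit. It follows that the strict transform $S$ of $\{Q=0\}$ has class $kH_1+tH_2-\sum\cE_X$. On the irreducible surface $S$ we therefore have
\[H_1^2=t,\quad H_1H_2=k+t,\quad H_2^2=k,\quad \cE_XH_1=0,\quad \cE_XH_2=g,\quad \cE_X^2=-g(g+t-1).\]
Put $H=H_2+\sum\cE_X/(g(X)+t-1)$. Then $HH_1=k+t$ and $H^2=k+\sum g(X)/(g(X)+t-1)$. The Hodge index theorem, applied on a resolution of $S$, gives $tH^2\le(k+t)^2$, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{small}}\label{proofsmall}

Let $\cB$ be a smallest $t$-fold blocking set. As $\kappa_t<5/8$ and $t\le p/4$, we are done if $|\cB|\ge(t+1)p-t$. Otherwise Section \ref{structure} applies.

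A point of positive excess contributes at least $1$ to the sum in Proposition \ref{hodge}, so there are at most $k^2+kt+t^2$ such points. Counting the incidences between $\cB$ and the points of excess zero, we get from Lemma \ref{lacunary} that
\[t(p^2+p+1-k^2-kt-t^2)\le(tp+t+k)(k-1).\]
Hence $(t+1)k^2+(t^2+t)k+tpk>tp^2-t^3$. For $x=k+t/2$ this implies
\[(t+1)x^2+tpx>tp^2-t^3+t^2p/2>tp^2.\]
Thus $x>\kappa_tp$, and $|\cB|=tp+x+t/2>(t+\kappa_t)p+t/2$. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

Fix $0<\varepsilon<1/2$. Let $t$ be large in terms of $\varepsilon$, let $p\ge t^{10}$, and suppose that $\cB$ is a minimal $t$-fold blocking set with $|\cB|<(t+1-\varepsilon)p$. Then Section \ref{structure} applies, and $K:=k+t$ satisfies $p/2<K<(1-\varepsilon)p$. Put $\beta=\varepsilon/4$, and call a rational point $X$ \emph{rich} if $g(X)\ge\beta t$.

\begin{lemma}\label{rich}
There are at least $\beta^2p^2/(2t)$ rich points, and each line contains at most $2p/(\beta t)$ of them.
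\end{lemma}
\begin{proof}
By \eqref{moments} and Proposition \ref{hodge},
\[\sum_X\frac{g(X)(g(X)-1)}{g(X)+t-1}\ge Kp-K^2\ge2\beta p^2.\]
The points that are not rich contribute at most $\beta\sum g(X)\le\beta p^2$. So the rich points have total excess at least $\beta p^2$. By Cauchy--Schwarz and \eqref{moments}, there are at least $\beta^2p^2/(t+2)$ of them. The second assertion holds because the total excess on any line is less than $2p$.
\end{proof}

In the first two subsections we place many of the rich points on a curve of degree $O(p/t)$. The third one bounds the number of curves that can correlate with $\cB$, and the fourth one derives a contradiction.

\subsection{Rational multiple points of plane curves}

The \emph{defect} of a non-zero ternary form $F$ over $\K$ is
\[d(F)=(p+1)\deg F-\sum_Xm_X(F).\]
It is additive on products, and rational lines have defect zero.

\begin{lemma}\label{curves}
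Let $C$ be an irreducible curve of degree $e$ and defect $d$, other than a rational line. Then $d\ge0$, and at least one of the following holds:
\[\text{\rm(i)}\ \ e\le4d/p;\qquad\qquad \text{\rm(ii)}\ \ \sum_X\big(m_X(C)-4e/p\big)_+^2\le5ed/p.\]
\end{lemma}
\begin{proof}
Write $m_X=m_X(C)$. B\'ezout's theorem for $C$ and the union of the $p+1$ rational lines through $X$ gives
\begin{equation}\label{pencil}
p\,m_X\le d.
\end{equation}
In particular $d\ge0$. Expanding the squares, we also find
\begin{equation}\label{variance}
\sum_X(m_X-e/p)^2\le\sum_Xm_X^2-e^2+2ed/p.
\end{equation}
Call $C$ \emph{special} if $X^p$ lies on the tangent at a general point $X$ of $C$. If $F=0$ is the equation of $C$, this means that $F$ divides $F'=\sum X_i^p\,\partial F/\partial X_i$.

\texttt{Case I: $C$ is not special.} In affine coordinates $F'=uF_x+vF_y+eF$. So $F'-(e-m_X)F$ has multiplicity at least $m_X+1$ at the rational point $X$, and B\'ezout's theorem gives $\sum m_X(m_X+1)\le e(e+p-1)$. If $e\le p/2$, then $\sum m_X\le3pe/4$, and (i) holds. If $e>p/2$, then $\sum m_X^2-e^2\le d\le2ed/p$, and (ii) follows from \eqref{variance}.

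\texttt{Case II: $d\ge p^2/2$.} The genus formula gives $\sum m_X(m_X-1)\le e^2$. Thus $\sum m_X^2-e^2\le(p+1)e\le3ed/p$, and (ii) follows again.

\texttt{Case III: $C$ is special and $d<p^2/2$.} Let $\psi(X)=X\times X^p$, and let $C^*$ be the closure of $\psi(C)$. We have $\psi(\psi(X))=\det(X,X^p,X^{p^2})X^p$, and the determinant vanishes only on the rational lines. So $C^*$ is a curve other than a rational line, and $\psi\circ\psi$ is the Frobenius map of $C$, of degree $p$. The coordinates of $\psi$ define the reduced set of rational points, whence $\deg(\psi|_C)\deg C^*=d(C)$. The same formula holds for $C^*$ and its image.

If $\dot X$ is the derivative of $X$ along a curve, then that of $\psi(X)$ is $\dot X\times X^p$. So a curve is special exactly when $\psi$ is inseparable on it. Therefore $\psi|_C$ has degree $p$, the map $\psi|_{C^*}$ is birational onto a curve of degree $e$, and $C^*$ is not special. We get $\deg C^*=d/p<p/2$ and $d(C^*)=e$. Case I applied to $C^*$ gives $d\le4e$. By \eqref{pencil}, the sum in (ii) is zero.
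\end{proof}

\begin{lemma}\label{cover}
Let $Y$ be a set of rational points with at most $\lambda$ on any line. Suppose that a non-zero form $F$ of degree at most $e$ and defect at most $d$ has multiplicity at least $\gamma$ at all points of $Y$, where $\gamma\ge24e/p>0$. Then a curve of degree at most $24d/(p\gamma)$ contains all but at most
\begin{equation}\label{exceptions}
\frac{3e\lambda}{\gamma}+\frac{180\,ed}{p\gamma^2}+\Big(\frac{24d}{p\gamma}\Big)^2
\end{equation}
points of $Y$.
\end{lemma}
\begin{proof}
Write $F=F_1F_2F_3F_4$ as follows. The rational lines go into $F_1$, and the other components that satisfy (ii) go into $F_2$. The remaining components go into $F_3$ if they occur with multiplicity at most $\gamma/6$, and into $F_4$ otherwise. By (i), $\deg F_3F_4\le4d/p$. So the reduced curve $F_4=0$ has degree at most $24d/(p\gamma)$. At each point of $Y$ off this curve, one of $F_1,F_2,F_3$ has multiplicity at least $\gamma/3$.

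For $F_1$ this happens at no more than $3e\lambda/\gamma$ points of $Y$. Let the components of $F_2$ have multiplicities $\mu_i$, degrees $e_i$ and defects $d_i$. By the triangle inequality and Cauchy--Schwarz,
\[\Big(\sum_X\big(m_X(F_2)-4e/p\big)_+^2\Big)^{1/2}\le\sum_i\mu_i\sqrt{5e_id_i/p}\le\sqrt{5ed/p}.\]
As $\gamma/3-4e/p\ge\gamma/6$, this gives the second term of \eqref{exceptions}. Finally, take an affine chart over $\K$ containing $Y$. The Hasse derivatives of $F_3$ of order at most $\gamma/6$ have no common factor, and they have multiplicity at least $\gamma/6$ wherever $F_3$ has multiplicity at least $\gamma/3$. B\'ezout's theorem for two general linear combinations of them gives the third term.
\end{proof}

\subsection{A curve of low degree through many rich points}

\begin{proposition}\label{lowdegree}
There is a constant $C_1=C_1(\varepsilon)$ such that some curve of degree at most $C_1p/t$ contains at least $\beta^2p^2/(4t)$ rich points.
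\end{proposition}

The curve will come from the singularities of a linear differential equation satisfied by $Q_0$. As $\cB$ is minimal, we may choose coordinates so that $(0:1:0)$ has excess zero. Then $tp+k$ lines of $\cB$ are affine lines of finite slope. Let
\[D=\frac{\partial}{\partial x}+s\frac{\partial}{\partial y},\qquad \M=\K(x,y).\]
The derivation $D$ moves the point of a flag along its line. So by Proposition \ref{Q},
\begin{equation}\label{orders}
\ord_XD^iQ_0=g(X)-i\qquad(X\in\F_p^2,\ 0\le i\le g(X)).
\end{equation}

\begin{lemma}\label{growth}
For each $m\ge0$, the polynomials $s^aD^iQ_0$ with $a+i\le m$ span an $\M$-space of dimension at most $(m+1)/\varepsilon$.
\end{lemma}
\begin{proof}
Let $\rho$ be the dimension. These polynomials have degree at most $K$ in $(x,y)$, and lie in the $\M$-space of polynomials of degree at most $t+m$ in $s$. The polynomials $s^a\Phi$, $a<t+m$, span a hyperplane of this space, which does not contain $Q_0$ by \eqref{RQ}. So the space has a basis consisting of $\rho$ polynomials $s^aD^iQ_0$ and $t+m+1-\rho$ polynomials $s^a\Phi$.

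Each of these vanishes at all flags whose line is one of the $tp+k$ lines above. Hence the determinant of the basis, a non-zero element of $\K[x,y]$, vanishes on these lines. Therefore
\[tp+k\le\rho K+(t+m+1-\rho)p,\]
which gives $\rho(p-K)\le(m+1)p$.
\end{proof}

Consider differential operators $\sum\alpha_iD^i$ with $\alpha_i\in\M(s)$. Such an operator has \emph{weight} at most $m$ if $\alpha_i\in\M[s]$ and $\deg_s\alpha_i+i\le m$ for all $i$. Let $\cV_m$ be the $\M(s)$-span of the operators of weight at most $m$ that annihilate $Q_0$. Then $\cV_m+D\cV_m\subseteq\cV_{m+1}$. Let $O_m\subseteq\{1,\dots,m\}$ be the set of orders of the non-zero elements of $\cV_m$. We have $|O_m|=\dim\cV_m$ and
\begin{equation}\label{Om}
O_m\cup(O_m+1)\subseteq O_{m+1}.
\end{equation}
Put $m_0=\lceil2/\varepsilon\rceil$. Since $\binom{m_0+2}{2}>(m_0+1)/\varepsilon$, Lemma \ref{growth} gives $\cV_{m_0}\ne0$. So for $m\ge m_0$ the number $b(m)=m+1-\dim\cV_m$ is non-increasing, and lies between $1$ and $m_0$.

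Let $0<\theta_0\le\beta$ be a small constant, to be chosen in terms of $\varepsilon$, and let $t$ be large in terms of $\theta_0$. Among the numbers $N_i=\lceil\theta_0^{3^i}t\rceil$, $0\le i\le m_0$, we find two consecutive ones such that $b(m)$ has a constant value $b$ on $[N_{i+1},N_i]$. Put $\theta=\theta_0^{3^i}$, $n'=N_{i+1}$ and $n=\lfloor N_i/3\rfloor$. Then
\begin{equation}\label{scales}
\theta^3t\le n'\le2\theta^3t,\qquad n-n'\ge\theta t/4,\qquad n\le\beta t.
\end{equation}
Let $\cP$ be a non-zero element of $\cV_{n'}$ of least order $r$, and put $j(m)=r+m-b$.

\begin{lemma}\label{principal}
For $n'\le m\le3n$, the space $\cV_m$ consists of the left multiples of $\cP$ of order at most $j(m)$. In particular, $j(m)\le m$.
\end{lemma}
\begin{proof}
As $|O_{n'+1}|=|O_{n'}|+1$, it follows from \eqref{Om} that $O_{n'}=\{r,\dots,j(n')\}$, and that $\cV_{n'}$ contains all elements of $\cV_{n'+1}$ of order at most $j(n')$. By induction, $D^i\cP\in\cV_{n'}$ for $i\le n'-b$. Hence $\cV_m$ contains $\cP,D\cP,\dots,D^{m-b}\cP$. These form a basis, since $\dim\cV_m=m+1-b$.
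\end{proof}

Let ${\bf e}_i\in\M(s)^r$ be the coefficient vector of the remainder of $D^i$ modulo the left multiples of $\cP$. Then ${\bf e}_0,\dots,{\bf e}_{r-1}$ is the standard basis. For $m\in\{n',n\}$, we may identify $\cV_m$ with the space of linear relations among ${\bf e}_0,\dots,{\bf e}_{j(m)}$. For an $r$-set $I$ put $[I]=\det({\bf e}_i)_{i\in I}$. Let $W_m\in\K[x,y,s]$ be the least common denominator of the $[I]$ with $I\subseteq\{0,\dots,j(m)\}$. The polynomials $W_m[I]$ have no common factor, and one of them is $W_m$. Up to signs, they are the Pl\"ucker coordinates of $\cV_m$.

\begin{lemma}\label{heights}
For $m\in\{n',n\}$, the polynomials $W_m[I]$ have degree at most $(3m+1)/\varepsilon$ in $s$, and degree at most $3p/\varepsilon$ in $(x,y)$.
\end{lemma}
\begin{proof}
Let $U$ be the space of $\M$-linear relations among the polynomials $s^aD^iQ_0$ with $a\le2m$, $i\le j(m)$. Its codimension $\rho$ is at most $(3m+1)/\varepsilon$ by Lemma \ref{growth}. Each relation is an operator of weight at most $3n$. So by Lemma \ref{principal}, $U$ is the set of elements of $\cV_m$ whose coefficients are polynomials of degree at most $2m$ in $s$.

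The polynomial vectors in $\cV_m$ form a free $\M[s]$-module. Take a basis of it whose leading coefficient vectors are independent (a minimal basis in the sense of \cite{Forney}), and let $\delta_i$ be the degrees of its elements. Since $\cV_m$ is spanned by vectors of degree at most $m$, all $\delta_i\le m$. Thus $\dim U=\sum(2m+1-\delta_i)$, that is, $\rho=r(2m+1)+\sum\delta_i$. The maximal minors of this basis are coprime in $\M[s]$ and have degree at most $\sum\delta_i\le\rho$. This proves the first bound.

Define the \emph{height} of a non-zero vector over $\M$ by scaling its entries to coprime polynomials in $x,y$ and taking their largest degree. The height of a subspace is that of its Pl\"ucker vector. Height is invariant under invertible $\K$-linear maps, is additive under tensor products, and does not increase when we pass to a non-zero subvector. As $U$ is the kernel of a matrix of rank $\rho$ with entries of degree at most $K$, its height is at most $\rho K$.

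Let $h$ be the largest degree in $(x,y)$ of the $W_m[I]$. Choose general elements $s_0,\dots,s_{2m}$ of $\K$, and use the values at $s=s_i$ as $2m+1$ blocks of coordinates on $U$. Let $Y_i$ be the space of values at $s_i$ of those elements of $U$ that vanish at $s_0,\dots,s_{i-1}$. A suitable basis of $U$ is block triangular, with bases of the $Y_i$ on the diagonal. So the tensor product of the Pl\"ucker vectors of the $Y_i$ is a subvector of that of $U$.

For $i\le m$, the minimal basis multiplied by $(s-s_0)\cdots(s-s_{i-1})$ lies in $U$. Hence $Y_i$ has Pl\"ucker coordinates $\pm(W_m[I])(x,y,s_i)$. As $s_i$ is general, these are coprime and their largest degree is $h$. Therefore $(m+1)h\le\rho K$, and $h\le3p/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lowdegree}]
Put $G=W_n/W_{n'}\in\K[x,y,s]$, and let $\pi$ be an irreducible factor of $G$. Let $\Lambda_i$ be the module generated by ${\bf e}_0,\dots,{\bf e}_i$ over the local ring of $\K[x,y,s]$ at $\pi$. The exponent of $\pi$ in $W_m$ is the length of $\Lambda_{j(m)}/\Lambda_{r-1}$. If $\Lambda_{i+1}=\Lambda_i$, then the chain is constant from there on: multiply the corresponding relation for $D^{i+1}$ by $D$ from the left, and note that $D$ preserves the local ring. But $\Lambda_{j(n)}\ne\Lambda_{j(n')}$, so the exponent of $\pi$ in $W_n$ is at least $j(n')-r+1\ge n'/2$.

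By Lemma \ref{heights}, the product $G_0$ of the distinct irreducible factors of $G$ thus has degree at most $6p/(\varepsilon n')$ in $(x,y)$. View $G_0$ as a polynomial in $s$, and let $\Gamma$ be the union of the line at infinity and the curve defined by a non-zero coefficient of $G_0$. Let $Y$ be the set of rich points off $\Gamma$. Then $\ord_XG=0$ for all $X\in Y$.

Choose $I\subseteq\{0,\dots,j(n')\}$ so that $A=W_{n'}[I]$ is not divisible by $\Phi$. Cramer's rule expresses $W_n[I]\,{\bf e}_{j(n)}$ through the ${\bf e}_i$, $i\in I$, with polynomial coefficients $B_i$. Applying this relation to $Q_0$, we get
\[GA\cdot D^{j(n)}Q_0=\sum_{i\in I}B_i\,D^iQ_0.\]
For $X\in Y$ we have $g(X)\ge n\ge j(n)$. So \eqref{orders} and \eqref{scales} yield
\[\ord_XA\ge j(n)-j(n')\ge\gamma:=\theta t/4.\]

Let $\sigma=\deg_sA\le7\theta^3t/\varepsilon$. By Lemma \ref{hat}, the polynomial $\widehat A$ is non-zero, and it has multiplicity at least $\sigma$ on $\F_p^2$ and at least $\gamma$ on $Y$. Its degree is at most $\sigma p+3p/\varepsilon\le e:=8\theta^3tp/\varepsilon$. The defect of its homogenization is at most
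\[(p+1)(\sigma p+3p/\varepsilon)-\sigma p^2\le d:=4p^2/\varepsilon.\]
If $\theta_0$ is small, then $\gamma\ge24e/p$, and Lemma \ref{cover} applies with $\lambda=2p/(\beta t)$. The quantity \eqref{exceptions} is at most
\[C\Big(\theta^2+\theta+\frac1{\theta^2t}\Big)\frac{p^2}{t},\]
where $C$ depends on $\varepsilon$ but not on $\theta_0$. Choosing first $\theta_0$ small and then $t$ large, we make this less than $\beta^2p^2/(4t)$. By Lemma \ref{rich}, the union of $\Gamma$ and the curve from Lemma \ref{cover} contains at least $\beta^2p^2/(4t)$ rich points. Its degree is at most $1+6p/(\varepsilon n')+24d/(p\gamma)\le C_1p/t$, because $\theta$ is bounded from below in terms of $\varepsilon$.
\end{proof}

\subsection{Biased curves}

In this subsection we fix an integer $e\ge2$ and a real number $c>0$. The word \emph{bounded} and the $O$-notation refer to bounds in terms of $e$ and $c$. Let $\cH$ be the variety of absolutely irreducible plane curves of degree $e$. It is open in a projective space of dimension $\Delta=e(e+3)/2$. If $w\in\cH$ and the line $L$ are defined over $\F_q$, put
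\[f_w(L)=|(w\cap L)(\F_q)|-1,\]
so $|f_w(L)|\le e$. We take $q=p$ unless stated otherwise. Call $w\in\cH(\F_p)$ \emph{biased} if $\sum_{L\in\cB}f_w(L)\ge c|\cB|$. The only property of $\cB$ used here is $tp\le|\cB|\le2tp$.

\begin{proposition}\label{biased}
If $t$ is large in terms of $e$ and $c$, and $p\ge t^{10}$, then there are $O(p/t^2)$ biased curves.
\end{proposition}

As $p$ is large, the dual $w^\vee$ of $w\in\cH$ is an irreducible non-linear curve of bounded degree, and it determines $w$. We call $L$ tangent to $w$ if $L\in w^\vee$. The lines meeting $w$ in fewer than $e$ points form a curve $T(w)$, which consists of $w^\vee$ and the pencils through the singular points of $w$.

A \emph{family} is an irreducible closed curve $\cW\subset\cH$ of bounded degree. Its \emph{index} is the number of members tangent to a general line. For any line $L$, let $\M_L$ be the splitting field over $\K(\cW)$ of the restriction of the generic member to $L$. A member $w$ is \emph{exceptional for $L$} if it meets $L$ in fewer points than the generic member does; in this case $L\in T(w)$. Each line has $O(1)$ exceptional members, and $\M_L$ is unramified at all other smooth points of $\cW$.

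\begin{lemma}\label{family}
Every family $\cW$ has index $\iota\ge1$, and there is a curve $\Xi$ of bounded degree in the plane of lines with the following properties. Each $L\notin\Xi$ is tangent to exactly $\iota$ members. Moreover, suppose that $\cW$ and boundedly many lines $L_1,\dots,L_m$ are defined over $\F_q$, and that
\begin{itemize}
\item[$(*)$] some $L_i\notin\Xi$ is tangent to a member that is not exceptional for any $L_j$, $j\ne i$.
\end{itemize}
Then $\sum_{w\in\cW(\F_q)}f_w(L_1)\cdots f_w(L_m)=O(\sqrt q)$.
\end{lemma}
\begin{proof}
We claim that for $L$ outside a curve of bounded degree, $L$ is tangent to exactly $\iota\ge1$ members, these are smooth points of $\cW$, the inertia group of $\M_L$ at each of them is generated by a transposition, and the Galois group of $\M_L$ is $S_e$. For families of bounded degree these conditions on $(\cW,L)$ are constructible over $\mathbb Z$. As $p$ is large, it is therefore enough to verify them for general $L$ in characteristic zero.

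The surface $\mathcal T=\{(w,L):w\in\cW,\ L\in w^\vee\}$ dominates the plane of lines, since the curves $w^\vee$ are distinct. So for general $L$ the curve $\cW\times\{L\}$ meets $\mathcal T$ transversally in $\iota\ge1$ general points. At a general point of $\mathcal T$ the line is a simple tangent, and by moving the line we see that the discriminant of $w|_L$ vanishes to order one along $\mathcal T$. This gives the transpositions. When both $w$ and $L$ vary, the monodromy group of $w\cap L$ is $S_e$, as this already holds for a fixed irreducible plane curve. The Galois group of $\M_L$ for general $L$ is a normal subgroup of it containing a transposition, so it is $S_e$. The claim follows.

Now suppose that $(*)$ holds with $i=1$. The compositum $\M'$ of $\M_{L_2},\dots,\M_{L_m}$ is unramified at the member in question. Hence the Galois group of $\M_{L_1}\M'$ over $\M'$ is a normal subgroup of $S_e$ containing a transposition, and so it is transitive. Put $n_j(w)=f_w(L_j)+1$. For $J\subseteq\{2,\dots,m\}$, the sums $\sum_wn_1\prod_{j\in J}n_j$ and $\sum_w\prod_{j\in J}n_j$ count the points of two curves of bounded degree. By transitivity, the projection from the first curve to the second one is a bijection on their one-dimensional geometric components. So the two sums differ by $O(\sqrt q)$ by Weil's theorem. Expanding the product completes the proof.
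\end{proof}

Put $r=10\Delta^2$ and $\nu=4r$. For ${\bf w}=(w_1,\dots,w_\nu)\in\cH(\F_q)^\nu$ let
\[S({\bf w})=\sum_Lf_{w_1}(L)\cdots f_{w_\nu}(L),\]
where $L$ runs over all lines defined over $\F_q$.

\begin{lemma}\label{codim}
There is a constructible set of \emph{bad} tuples in $\cH^\nu$, defined over $\mathbb Z[1/2]$ and depending only on $e$, such that:
\begin{itemize}
\item[\rm(a)] $S({\bf w})=O(q)$ if ${\bf w}$ is not bad;
\item[\rm(b)] if $\cW\subseteq\cH$ is an irreducible subvariety over $\K$ of bounded degree and positive dimension, other than a family of index one, and $\cW^\circ$ is its smooth locus, then the bad tuples have codimension at least $r$ in $(\cW^\circ)^\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
Work over $\mathbb Z[1/2]$ with $2$-adic sheaves. The map from $\{(w,L,X):X\in w\cap L\}$ to the space of pairs $(w,L)$ is finite and surjective. The direct image of the constant sheaf, modulo the constant sheaf, is pointwise pure of weight $0$ and has trace function $f_w(L)$. Take the tensor product of the $\nu$ copies belonging to $w_1,\dots,w_\nu$, and let $\mathcal R^0,\dots,\mathcal R^4$ be its higher direct images on $\cH^\nu$. By the trace formula, $S$ is the alternating sum of their trace functions. By Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{Deligne}, $\mathcal R^i$ has a finite filtration whose quotients are constructible and pointwise pure of integer weights at most $i$. The top cohomology $\mathcal R^4$ is pure of weight $4$. Stratify $\cH^\nu$ so that all these quotients are lisse on the strata. Declare a stratum bad if a quotient of weight at least $3$ is non-zero on it. Then (a) holds.

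To prove (b), first let $\cW$ be a family of index at least two. We show that only $O(q^{2r})$ tuples $(L_1,\dots,L_{2r})$ over $\F_q$ violate $(*)$. In such a tuple, choose two tangent members for each $L_i\notin\Xi$. For each of these choose a \emph{witness} $j\ne i$ such that the member is exceptional for $L_j$. Given an ordering of the indices, let the cost of $i$ be $1$ if $L_i\in\Xi$. Otherwise let it be the number of its two members whose witness comes after $i$. In a random ordering each index has expected cost $1$, so some ordering has total cost at most $2r$. Choose the lines in this order. A member with an earlier witness is determined up to $O(1)$ possibilities. One such member confines $L_i$ to a curve, and two confine it to $O(1)$ lines. So an index of cost $a$ allows $O(q^a)$ choices, and the claim follows.

By Lemma \ref{family}, for every $\F_q$ over which $\cW$ is defined,
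\begin{equation}\label{highmoment}
\sum_{{\bf w}\in\cW(\F_q)^\nu}S({\bf w})^{2r}=\sum_{L_1,\dots,L_{2r}}\Big(\sum_{w\in\cW(\F_q)}\prod_if_w(L_i)\Big)^\nu=O(q^{2r+\nu}+q^{4r+\nu/2})=O(q^{6r}).
\end{equation}
Let $Y\subseteq\cW^\nu$ be a smooth irreducible variety of dimension $y$ inside a bad stratum, and let $\omega\in\{3,4\}$ be the largest weight occurring there. All quotients of weight $\omega$ come from $\mathcal R^\omega$. So on $Y$ the function $\pm S$ is the trace function of a non-zero lisse sheaf $\mathcal G$, pure of weight $\omega$, up to an error $O(q^{(\omega-1)/2})$. Let everything be defined over $\F_{q_0}$, and let $q=q_0^m\to\infty$. By the trace formula for $\mathcal G\otimes\mathcal G^\vee$, the mean square of this trace function on $Y(\F_q)$ is $q^\omega(\sum_j\alpha_j^m+o(1))$. Here the $\alpha_j$ are the eigenvalues of Frobenius on the geometric coinvariants of $\mathcal G\otimes\mathcal G^\vee$. They have absolute value $1$, and there is at least one of them. Hence the mean of $S^2$ on $Y(\F_q)$ is at least $q^3/2$ for infinitely many $q$. H\"older's inequality and \eqref{highmoment} now give $y+3r\le6r$, that is, $y\le\nu-r$.

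Finally, let $\dim\cW\ge2$, and suppose that a locally closed irreducible set $Y\subseteq(\cW^\circ)^\nu$ of codimension less than $r$ consists of bad tuples. Pick ${\bf w}\in Y$, and cut $\cW$ by $\dim\cW-1$ general hypersurfaces of degree $\nu+2$ through $w_1,\dots,w_\nu$. By Bertini's theorem we obtain a family $\cW_0$ containing all $w_i$. The members of $\cW$ tangent to a general line form a divisor, and $\cW_0$ meets it in more than one point. So $\cW_0$ has index at least two. As $(\cW^\circ)^\nu$ is smooth, $Y\cap\cW_0^\nu$ has codimension less than $r$ in $\cW_0^\nu$, contrary to the previous case.
\end{proof}

\begin{lemma}\label{concentration}
Among any $p^{0.8}$ or more biased curves, at least $p^{0.7}$ belong to a single family of index one.
\end{lemma}
\begin{proof}
Put $\eta=1/(10\Delta)$. Let $\cW$ be as in Lemma \ref{codim}(b), and let $A\subseteq\cW$ be a non-empty set of biased curves. We claim that a proper irreducible subvariety of $\cW$ of bounded degree contains at least $p^{-\eta}|A|$ members of $A$. Starting from $\cH$ and applying this at most $\Delta$ times, we obtain the lemma.

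Suppose that the claim fails. Then each proper closed subset of $\cW$ of bounded degree contains a proportion $O(p^{-\eta})$ of $A$. In particular we may assume $A\subseteq\cW^\circ$. Choose $w_1,\dots,w_\nu\in A$ independently and uniformly, one at a time. After $i$ choices, consider the codimension in $(\cW^\circ)^{\nu-i}$ of the set of bad completions. Initially it is at least $r$, and if ${\bf w}$ is bad, it ends at $0$. In one step it falls by at most $\Delta$. It falls only if the new curve lies in a proper closed subset of bounded degree, determined by the earlier choices. So ${\bf w}$ is bad with probability $O(p^{-\eta r/\Delta})=O(1/p)$.

Trivially $S({\bf w})=O(p^2)$, so by Lemma \ref{codim}(a) the expectation of $S({\bf w})$ is $O(p)$. On the other hand, as $\nu$ is even, H\"older's inequality shows that this expectation is
\[\sum_L\Big(\frac1{|A|}\sum_{w\in A}f_w(L)\Big)^\nu\ge\sum_{L\in\cB}\Big(\frac1{|A|}\sum_{w\in A}f_w(L)\Big)^\nu\ge c^\nu|\cB|\ge c^\nu tp.\]
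This is impossible for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{biased}]
Call a family of index one \emph{heavy} if it has at least $p^{0.7}$ biased members. By Lemma \ref{concentration}, fewer than $p^{0.8}\le p/t^2$ biased curves lie in no heavy family. So it suffices to show that each heavy family has $O(p/t^2)$ biased members, and that there are $O(1)$ heavy families.

Let $\cW$ be heavy. It is defined over $\F_p$, as otherwise it would have $O(1)$ rational points. Put $\cB'=\cB\setminus\Xi$, and for $L\in\cB'$ let $w(L)$ be the member tangent to $L$. Since $|\cB\cap\Xi|=O(p)=O(|\cB|/t)$, each biased member satisfies
\begin{equation}\label{bias}
\sum_{L\in\cB'}f_w(L)\ge\tfrac34c|\cB|.
\end{equation}
Join $L,L'\in\cB'$ if $w(L)$ is exceptional for $L'$ or $w(L')$ is exceptional for $L$. Each line has $O(p)$ neighbours. In a quadruple violating $(*)$ every entry is joined to another one, so there are $O(|\cB|^2p^2)$ such quadruples. By Lemma \ref{family},
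\[\sum_{w\in\cW(\F_p)}\Big(\sum_{L\in\cB'}f_w(L)\Big)^4=O\big(|\cB|^2p^3+|\cB|^4\sqrt p\big).\]
By \eqref{bias}, $\cW$ has $O(p/t^2+\sqrt p)=O(p/t^2)$ biased members.

Let $\cB_\cW$ be the set of $L\in\cB'$ such that $w(L)$ is tangent to at least $p^{0.6}$ lines of $\cB'$. Suppose that a pair $L,L'\in\cB'$ violates $(*)$. Given $L$, there are $O(1)$ possibilities for $w(L')$. If $w(L')\ne w(L)$, then $L'$ is one of the $O(1)$ lines in $T(w(L))\cap w(L')^\vee$. So $O(p^{0.6}|\cB|)$ pairs from $\cB'\setminus\cB_\cW$ violate $(*)$, and
\[\sum_{w\in\cW(\F_p)}\Big(\sum_{L\in\cB'\setminus\cB_\cW}f_w(L)\Big)^2=O\big(p^{1.6}|\cB|+\sqrt p\,|\cB|^2\big)=O\big(p^{0.6}|\cB|^2\big).\]
As $\cW$ is heavy, the inner sum is at most $c|\cB|/4$ for some biased member. Now \eqref{bias} gives $|\cB_\cW|\ge c|\cB|/(2e)$.

The set $\cB_\cW$ is covered by at most $|\cB|/p^{0.6}\le2\sqrt p$ curves $w^\vee$, $w\in\cW$. Two distinct heavy families $\cW,\cW'$ share $O(1)$ members, and two distinct dual curves meet in $O(1)$ points. Hence $|\cB_\cW\cap\cB_{\cW'}|=O(p)=O(|\cB|/t)$. If there were $\lceil4e/c\rceil$ heavy families, their sets $\cB_\cW$ would cover at least $(2-O(1/t))|\cB|$ lines of $\cB$, which is absurd.
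\end{proof}

\subsection{End of the proof}

All constants below depend only on $\varepsilon$. Take the curve of Proposition \ref{lowdegree}, and put $c_1=\beta^2/(8C_1)$. Call an irreducible component $w$ of it \emph{useful} if it contains more than $c_1p\deg w$ rich points. The other components contain at most $\beta^2p^2/(8t)$ rich points, so the useful ones contain at least as many.

Let $w$ be useful, of degree $e\le C_1p/t$. As $t$ is large, $w$ is not a line by Lemma \ref{rich}. It is defined over $\F_p$, since otherwise it would have at most $e^2<c_1pe$ rational points.

Next we show that $e\le a:=\lceil4/c_1\rceil$. We use the following consequence of the St\"ohr--Voloch theorem \cite[Theorem 2.13, Corollary 1.8]{SV}: if a smooth projective curve of genus $\gamma$ over $\F_p$ has a base-point-free linear system over $\F_p$ of dimension $m$ and degree $\delta<p$, then it has at most $(m+1)\gamma+(p+m)\delta/m$ rational points. If $e>a$, apply this to the normalization of $w$ and the system cut out by the curves of degree $a$. Here $m=a(a+3)/2$ and $\delta=ae<p$. The genus and the number of singular points of $w$ are at most $e^2/2$. So for large $t$,
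\[|w(\F_p)|\le\frac{2pe}{a+3}+O(a^2e^2)<c_1pe,\]
a contradiction.

Each useful component therefore has at most $a(p+1)$ rational points. It follows that for some $e\in\{2,\dots,a\}$ there are at least $c_2p/t$ useful components of degree $e$, where $c_2>0$. Each of them has $p+O(\sqrt p)$ rational points by Weil's theorem, and hence
\[\sum_{L\in\cB}f_w(L)=\sum_{X\in w(\F_p)}(t+g(X))-|\cB|\ge\beta c_1tp-p-O(t\sqrt p)\ge\frac{\beta c_1}{2}|\cB|.\]
So they are all biased, with $c=\beta c_1/2$. By Proposition \ref{biased} their number is $O(p/t^2)$, which is less than $c_2p/t$ for large $t$. This contradiction proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ball} S.~Ball, Multiple blocking sets and arcs in finite planes, \emph{J.\ London Math.\ Soc.} 54 (1996), 581--593.

\bibitem{BS} S.~Ball, O.~Serra, Punctured combinatorial Nullstellens\"atze, \emph{Combinatorica} 29 (2009), 511--522.

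\bibitem{Blokhuis} A.~Blokhuis, On the size of a blocking set in $\PG(2,p)$, \emph{Combinatorica} 14 (1994), 111--114.

\bibitem{BKW} M.~Braun, A.~Kohnert, A.~Wassermann, Construction of $(n,r)$-arcs in $\PG(2,q)$, \emph{Innov.\ Incidence Geom.} 1 (2005), 133--141.

\bibitem{Chud} D.~V.~Chudnovsky, G.~V.~Chudnovsky, Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions, in: \emph{Lecture Notes in Math.} 1135, Springer, 1985, 9--51.

\bibitem{CH} B.~Csajb\'ok, T.~H\'eger, Double blocking sets of size $3q-1$ in $\PG(2,q)$, \emph{European J.\ Combin.} 78 (2019), 73--89.

\bibitem{CKR} B.~Csajb\'ok, M.~R.~Kepes, E.~M.~Robin, B.~S\'ogor, S.~Wang, E.~Williams, Small 3-fold blocking sets in $\PG(2,p^n)$, arXiv:2512.24689.

\bibitem{Deligne} P.~Deligne, La conjecture de Weil II, \emph{Publ.\ Math.\ IH\'ES} 52 (1980), 137--252.

\bibitem{Forney} G.~D.~Forney, Minimal bases of rational vector spaces, with applications to multivariable linear systems, \emph{SIAM J.\ Control} 13 (1975), 493--520.

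\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, 2nd edition, Springer, 1998.

\bibitem{HV} A.~Hefez, J.~F.~Voloch, Frobenius non classical curves, \emph{Arch.\ Math.} 54 (1990), 263--273.

\bibitem{Lewko} M.~Lewko, A Szemer\'edi--Trotter theorem in arbitrary fields, arXiv:2609.27023.

\bibitem{SV} K.-O.~St\"ohr, J.~F.~Voloch, Weierstrass points and curves over finite fields, \emph{Proc.\ London Math.\ Soc.} 52 (1986), 1--19.

\bibitem{Sziklai} P.~Sziklai, The linearity conjecture, arXiv:2610.30503.

\bibitem{Xu} J.~Xu, Stratification for multiplicative character sums, arXiv:1709.01663.

\end{thebibliography}
\end{document}
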